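\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\bm}{\overline{\mathfrak m}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bX}{\overline X}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Lower bounds for deformations of parametrized curves]
{Lower bounds for deformations of parametrized curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semi-universal deformation of the parametrization of a reduced curve
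singularity in $\C^n$ is known to have a base space of dimension at least
$(n-2)\delta$. We show that this dimension, which is also the
$\cA_e$-codimension, exceeds $(n-2)\delta$ by at least $g/(6n-2)$ and by at
least an absolute constant times $g/\log mt$. Here $g=\delta-r+1$ is the genus
and $mt$ the multiplicity. For Gorenstein curves $\log mt$ can be replaced by
$\log n$. Irreducible examples show that the bound in terms of $mt$ is optimal
up to a factor of order $\log\log mt$.
\end{abstract}
\maketitle

\section{Introduction}

A reduced curve singularity $X\subset Y=(\C^n,0)$ can be deformed through its
equations or through its parametrization $\varphi:\bX\to Y$, where $\bX$ is the
normalization. The second problem is unobstructed, so its basic invariant is the
dimension of the tangent space $T^1_{\bX\to Y}$. In the main theorem of
\cite{GL}, Greuel and Le proved that
\begin{equation}\label{GL1}
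\dim_\C T^1_{\bX\to Y}=n\delta-m_1=(n-3)\delta+e ,
\end{equation}
where $m_1$ is the codimension of the vector fields on $X$ among those on $\bX$
and $e$ is the Deligne number. They identified this dimension with the
$\cA_e$-codimension of $\varphi$. The numbers $m_1$ and $e$ depend on the analytic
type in a delicate way, so one wants estimates by simpler invariants. The lower
estimate of \cite[Theorem 2]{GL}, which rests on \cite{Gr}, is
\begin{equation}\label{GL2}
\dim_\C T^1_{\bX\to Y}\ \ge\ n\delta-c+mt-r\ \ge\ (n-2)\delta ,
\end{equation}
with $c$ the degree of the conductor, $mt$ the multiplicity and $r$ the number of
branches.

For Gorenstein curves the middle term exceeds $(n-2)\delta$ only by $mt-r$, which
can be negligible against $\delta$. In the plane much more is true. Dimca and
Greuel \cite{DG} asked whether $\mu/\tau<4/3$, and Almir\'on \cite{Al} proved it,
after the irreducible case had been settled in \cite{ABM} and in other papers
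discussed in \cite{Al}. For a plane branch this says that the dimension
\eqref{GL1} exceeds $\delta/2$. The inequality extends to branches having the
semigroup of a plane branch \cite{Al}, and $\mu/\tau<2$ holds for complete
intersection curves \cite{DG}. We know of no $n\ge3$ for which the coefficient
$n-2$ in \eqref{GL2} has been improved for all branches in $\C^n$.

Here we improve it for every $n$, with no hypothesis on the singularity, and we
determine how much can be gained uniformly in $n$, up to a double logarithm. Put
$g=\delta-r+1$, so that $g=\delta$ for a branch. Theorem \ref{main} states that
\[
\dim_\C T^1_{\bX\to Y}\ \ge\ (n-2)\delta+\frac{g}{\min\{6n-2,\ C\log mt\}}
\]
with an absolute constant $C$. For Gorenstein curves the denominator can be taken
to be $C\log n$. The theorem also provides branches for which the excess over
$(n-2)\delta$ is at most of order $g\log\log mt/\log mt$. Thus the exponent of
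the logarithm is the right one, and no estimate $(n-2)\delta+\varepsilon g$ with
an absolute $\varepsilon>0$ exists. We do not close the remaining gap
$\log\log mt$, and the best constant for a fixed $n\geq3$ stays open (see Remark
\ref{final}).

In Section 2 the problem is translated into one about lattices in $\C[[s]]^m$.
Sections 3 and 4 treat these lattices by methods modelled on additive
combinatorics. We borrow Petridis' proof of Pl\"unnecke's inequality \cite{Pe},
whose linear form is due to Lecouvey \cite{Le}, and a lemma of Flanders \cite{Fl}.
We also use the idea of bounding a rank by a trace after an optimal scaling, which
comes from the theory of design matrices \cite{BDWY,DGOS}. The main theorem is
proved in Section 5 and applied in Section 6. We work over $\C$ throughout.

\section{Invariants of curve singularities and base change}

Let $X\subset Y=(\C^n,0)$ be a reduced curve germ which is not smooth. The
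invariants below do not change under completion, and we use complete rings. We
write $\ell$ for $\dim_\C$, and $MM'$ for the linear span of the products of
elements of $M$ and $M'$. Further notations are:

\smallskip
\begin{tabular}{ll}
$\cO,\ \m$: & the complete local ring of $X$ and its maximal ideal;\\
$\bO,\ \bm$: & the normalization $\bigoplus_{i=1}^r\C[[t_i]]$ and its radical;\\
$\bOm,\ \omega$: & the $1$-forms on $\bX$ and Rosenlicht's differentials on $X$;\\
$mt,\ mt_i$: & the multiplicities of $X$ and of its branches;\\
$\delta,\ g,\ \mu$: & $\delta=\ell(\bO/\cO)$, \ $g=\delta-r+1$, \ $\mu=\delta+g$;\\
$T^0_X\subset T^0_{\bX}$: & the modules of derivations of $\cO$ and of $\bO$;\\
$m_1,\ e,\ \tau$: & $m_1=\ell(T^0_{\bX}/T^0_X)$, \ $e=3\delta-m_1$, \ $\tau=\ell(T^1_X)$.
\end{tabular}
\smallskip

By \eqref{GL1}, the excess of $\dim_\C T^1_{\bX\to Y}$ over $(n-2)\delta$ is
$e-\delta$. Choose a general $w\in\omega$, so that $w\bO=\omega\bO$. Then
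$\cK=w^{-1}\omega$ satisfies $\cO\subset\cK\subset\bO$, and $\cK=\cO$ if $X$ is
Gorenstein. Put
\[
a=\ell(\cK/\cO),\qquad b=\ell(\bOm/\cK\,d\cO).
\]

\begin{lemma}\label{ab}
We have $e-\delta=2\delta-m_1=a+b$.
\end{lemma}

\begin{proof}
Recall that $\cO$ and $\omega$ are annihilators of each other for the residue
pairing, and that $\ell(\omega/\bOm)=\delta$ \cite[Chapter IV]{Se}. So a
meromorphic vector field $\xi$ lies in $T^0_X$ if and only if the total residue
vanishes on $\xi(\cO)\omega$. For the residue pairing between vector fields and
quadratic differentials, $T^0_X$ is therefore the annihilator of $\omega\,d\cO$,
while $T^0_{\bX}$ is that of $\bOm^2$. Hence
$m_1=\ell(\omega\,d\cO/\bOm^2)$. Now $\ell(w\bOm/\omega\,d\cO)=b$ and
\[
\ell(w\bOm/\bOm^2)=\ell(w\bO/\bOm)=\ell(\bO/\cK)+\delta=2\delta-a.\qedhere
\]
\end{proof}

We shall make all branches smooth by a base change. Let $R=\C[[s]]$, let $S=R^m$
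with componentwise multiplication, and let $\theta=s\,d/ds$. Every ideal of $S$ is
stable under $\theta$. A \emph{lattice} is an $R$-submodule of $S$ of finite
codimension. A \emph{pair of rank $m$} consists of lattices $A\subset K$ such that
$A$ is an $R$-subalgebra (with $1$) and $K$ is an $A$-module. To a pair we attach
\[
W=K+K\theta(A),\qquad \alpha=\ell(K/A),\qquad \beta=\ell(S/W).
\]
If $A=R[x_2,\dots,x_n]$, the chain rule gives
\begin{equation}\label{ngen}
W=K+K\theta(x_2)+\dots+K\theta(x_n).
\end{equation}

For an $R$-submodule $M\subset S$ and $I\subset\{1,\dots,m\}$, let $M_I$ be the
image and $M^I$ the kernel of the projection $M\to R^I$. For an integer $k\geq0$
let $\rho_M(k)$ be the minimal number of generators of the image of $M$ in
$S/s^{k+1}S$, and put $\sigma_M(k)=m-\rho_M(k)$. Elementary divisors and
Nakayama's lemma give
\begin{equation}\label{rho}
\rho_M(k)=\ell\Big(\frac{M\cap s^kS}{M\cap s^{k+1}S}\Big)
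=\max\{|I| : M_I\supset s^kR^I\}.
\end{equation}
Thus $\rho_M(k)$ is non-decreasing in $M$ and $k$. It is also subadditive in $M$.
We extend functions of $k$ to real $k\ge0$ by taking the integer part. For
integers $L\geq0$ we then have
$\int_L^\infty\sigma_M=\ell\big(s^LS/(M\cap s^LS)\big)$.

\begin{lemma}\label{base}
Let $\eta=(mt-r)/2$. There are an integer $N\ge1$ and a pair $(A,K)$ of rank
$m=mt$ with the following properties.
\begin{enumerate}
\item[1.] $A$ is generated by $n-1$ elements over $R$, $A\subset R+s^NS$, and
$\alpha=Na$.
\item[2.] $\int_N^\infty\sigma_A=N(g-\eta)$ and $\int_N^\infty\sigma_W\le N(b-\eta)$.
\item[3.] $\sigma_A(N)\le a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general linear coordinate $x$ satisfies $x\bO=\m\bO$, and the other $n-1$
coordinates generate $\cO$ over $\C[[x]]$. We may assume $x=t_i^{mt_i}$ on the
$i$-th branch. Let $N$ be a common multiple of the $mt_i$ and put $x=s^N$. Tensor
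products are taken over $\C[[x]]$. Embed $\bO\otimes R$ in $S$ by sending $t_i$ to
the tuple $(\zeta s^{N/mt_i})_\zeta$, where $\zeta$ runs through the $mt_i$-th
roots of unity. By Vandermonde's determinant the codimension of the image is
$\sum_i\sum_{k<mt_i}kN/mt_i=N\eta$. Put $A=\cO\otimes R$ and $K=\cK\otimes R$.
Then 1.\ holds.

We have $A\cap s^NS=\m\otimes R$ and $\ell(x\bO/\m)=\delta+1-mt=g-2\eta$. This
gives the equality in 2. On $\bO$ we have $\theta=N\vartheta$ with
$\vartheta=x\,d/dx$. Put $W_0=\cK\vartheta(\cO)$. Since $\bOm=\bm\,dx/x$, we get
$\ell(\bm/W_0)=b$. For $f\in\m$ we have
$\vartheta f-f=x\vartheta(f/x)\in x\bm$, so that
\[
W_0\subset\cK\m+x\bm\subset x\bO .
\]
Hence $\ell(x\bO/W_0)=b-2\eta$, and $W\supset W_0\otimes R$ gives the inequality
in 2.

Finally, $\rho_A(N)=\ell((\m+x\bm)/x\bm)$ by \eqref{rho}, and
$\ell(\bm/x\bm)=mt$. Therefore
$\sigma_A(N)=\ell(\bm/(\m+x\bm))\le b+\ell(\cK\m/\m)$. The last term is at most
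$a$, because $\cK\m\cap\cO=\m$.
\end{proof}

\section{Lattices and derivations}

In this section and the next, $(A,K)$ is any pair of rank $m\geq1$. Our aim is to
bound $\ell(S/A)$ by $\alpha$ and $\beta$. The first lemma takes the place of
Kneser's addition theorem, for whose version in $\C^m$ see \cite{MZ}.

\begin{lemma}\label{kneser}
For integers $k,l\ge0$ there is a set $J$ of $\sigma_A(k)-\sigma_K(k+l)$ indices
such that $W'=K^J+K^J\theta(A)$ satisfies $\rho_{W'}(l)\le\rho_A(k)$.
\end{lemma}

\begin{proof}
Put $B=s^{-k}A\cap S$ and $B'=s^{-k}K\cap S$. Then $1\in B$ and
$B\subset KB\subset B'$. As $\rho_{B'}(l)=\rho_K(k+l)$, there is a direct summand
$F$ of $S$ of this rank with $B'\subset F+s^{l+1}S$. The image of $B$ in $\C^m$
has dimension $\rho_A(k)$ and lies in that of $F$. So we can choose
$I_0\subset I$ such that this image projects isomorphically onto $\C^{I_0}$ and
$F$ projects isomorphically onto $R^I$. Put $J=I\setminus I_0$.

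Fix $j\notin I$. On $F$ we have an equation $z_j=\sum_{i\in I}c_iz_i$ with
$c_i\in R$. By Nakayama's lemma the unit vectors of $R^{I_0}$ lift to $B$. Modulo
$s$ these lifts span the image of $B$, which contains $1$. Hence there are
$i\in I_0$ and $h\in B$ such that $h$ lifts the $i$-th unit vector and $h_j$ is a
unit. For $f\in K^J$ we have $fh\in B'$, and so
\begin{equation}\label{two}
h_jf_j\equiv c_if_i \pmod{s^{l+1}} .
\end{equation}
Let $y\in A$. Comparing \eqref{two} for $f$ and for $fy\in K^J$ we get
$f_j(y_j-y_i)\equiv0$. As $\theta$ does not lower orders,
$f_j(\theta y_j-\theta y_i)\equiv0$. Therefore $f\theta(y)$ satisfies \eqref{two}
as well.

Thus all elements of $W'$ vanish on $J$ and satisfy one congruence \eqref{two} for
each $j\notin I$. So the image of $W'$ in $S/s^{l+1}S$ embeds in
$(R/s^{l+1}R)^{I_0}$.
\end{proof}

For $u\in\mathbb N^m$ write $s^u=(s^{u_i})_i$ and $|u|=\sum u_i$, and let
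$\ell_u(M)$ be the dimension of the image of $M$ in $S/s^uS$. For a lattice $M$
and a real number $q\ge1$ define
\[
\Phi_M(q)=\max_u\big(|u|-q\,\ell_u(M)\big).
\]
The maximum exists because $\ell_u(M)\ge|u|-\ell(S/M)$. It is non-negative, and
non-increasing in $M$ and $q$. We call $M$ \emph{$q$-spread} if $\Phi_M(q)=0$. For
$f\in S$ put $\deg f=\ell(S/fS)$.

\begin{lemma}\label{phi}
Let $M,M'$ be lattices and $q\geq1$.
\begin{enumerate}
\item[1.] A subspace $V\subset M$ of finite codimension contains an $f$ with
$\deg f\le\Phi_M(q)+q\,\ell(M/V)$.
\item[2.] There is $v\in\mathbb N^m$ with $|v|\le2\Phi_M(q)$ such that
$s^{-v}M\cap S$ is $2q$-spread.
\item[3.] If $fM\subset M'$, then $\Phi_{M'}(q)\le\Phi_M(q)+\deg f$.
\item[4.] If $M\subset M'$, then $\Phi_M(q)\le\Phi_{M'}(q)+q\,\ell(M'/M)$.
\item[5.] If $M'=z_1M+\dots+z_pM$ with $z_i\in S$, then $\Phi_M(p)\le\ell(S/M')$.
\end{enumerate}
\end{lemma}

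\begin{proof}
1. Write $VS=s^uS$. Then $\ell_u(M)\le\ell(M/V)$, and a general $f\in V$ has
degree $|u|$.

2. Let $v$ maximize $|v|-2q\ell_v(M)$. The maximum is non-negative, so
$|v|/2\le|v|-q\ell_v(M)\le\Phi_M(q)$. By maximality,
$\ell_u(s^{-v}M\cap S)=\ell_{u+v}(M)-\ell_v(M)\ge|u|/(2q)$.

3. If $fS=s^vS$ and $u'_i=\max\{u_i-v_i,0\}$, then $\ell_u(fM)=\ell_{u'}(M)$ and
$|u|\le|u'|+|v|$.

4. This follows from $\ell_u(M')\le\ell_u(M)+\ell(M'/M)$.

5. This follows from $|u|-\ell(S/M')\le\ell_u(M')\le p\,\ell_u(M)$.
\end{proof}

\begin{lemma}\label{finish}
For every $q\geq1$ we have $\ell(S/A)\le32q\,(\Phi_A(q)+\alpha+\beta)$.
\end{lemma}

\begin{proof}
Put $Q=2q$, take $v$ as in Lemma \ref{phi}.2 for $M=A$, and let $\nu(l)$ be the
number of $i$ with $v_i>l$. We claim that every set $Z$ of indices satisfies
\begin{equation}\label{Z}
|Z|\le Q\,\rho_{A_Z}(l)+\nu(l).
\end{equation}
Indeed, let $Z'=\{i\in Z:v_i\le l\}$. The image of the $Q$-spread lattice
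$s^{-v}A\cap S$ in $\C^{Z'}$ has dimension at least $|Z'|/Q$. So this lattice
projects onto $R^I$ for some $I\subset Z'$ with $|I|\ge|Z'|/Q$. Then
$A_I\supset s^lR^I$, and \eqref{rho} gives \eqref{Z}.

Take $J$ and $W'$ from Lemma \ref{kneser} for the integers $k$ and $2l$. Let $Z$ be
the set of indices at which all elements of $A^J$ have order greater than $l$. As
$A/A^J$ embeds in $R^J$, we have $\rho_{A_Z}(l)\le|J|$. A general $f\in A^J$ has
order at most $l$ at every index outside $Z$, and $fW\subset W'$. If
$W_I\supset s^lR^I$, it follows that
$W'_{I\setminus Z}\supset s^{2l}R^{I\setminus Z}$. Hence
$\rho_W(l)-|Z|\le\rho_{W'}(2l)\le\rho_A(k)$. With \eqref{Z} and the value of $|J|$
this becomes
\[
Q\,\sigma_K(k+2l)\le(Q-1)\,\sigma_A(k)+\sigma_W(l)+\nu(l).
\]
By monotonicity this holds for all real $k,l\geq0$. Put $\gamma=1/(2Q-1)$,
$k=(1-\gamma)z$, $l=\gamma z/2$, and integrate over $z\ge0$. We obtain
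\[
Q\,(\ell(S/A)-\alpha)\le(Q-\tfrac12)\,\ell(S/A)+4Q\,(\beta+|v|).
\]
Since $|v|\le2\Phi_A(q)$, the lemma follows.
\end{proof}

It remains to bound $\Phi_A(q)$ for one absolute constant $q$. We start from a
bound for $\Phi_K$ at large arguments. Flanders' lemma \cite{Fl} says that if
$\phi$ has maximal rank in a linear space of linear maps between finite dimensional
vector spaces, then $\psi(\ker\phi)\subset\operatorname{im}\phi$ for every $\psi$ in
that space. (Otherwise $\phi+t\psi$ would have larger rank for general $t$.)

\begin{lemma}\label{count}
If $D,j\geq1$ are integers with $\binom{D+j}{j}>m$, then $\Phi_K(D+1)\le j\beta$.
\end{lemma}

\begin{proof}
Choose $L$ with $s^LS\subset A$. Only finitely many ideals $\fa$ of $S$ contain
$s^L$. Choose $y_1,\dots,y_D\in A$ such that, for each of these ideals,
$\fa+A+\sum_lA\theta(y_l)$ has the least possible codimension in $S$. This is a
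finite set of non-empty Zariski open conditions on $(A/s^LS)^D$. Put
$H=K+\sum_lK\theta(y_l)$. For $h\in A$ we claim that
\begin{equation}\label{fl}
h\theta(y_i)\in\fa+A+\sum_{l\ne i}A\theta(y_l)
\quad\Longrightarrow\quad hW\subset\fa+H .
\end{equation}
To see this, consider the maps
$A/s^LS\to S/(\fa+A+\sum_{l\ne i}A\theta(y_l))$ given by multiplication with
$\theta(y)$, $y\in A$. Their rank is maximal for $y=y_i$. By Flanders' lemma
$h\theta(A)\subset\fa+A+\sum_lA\theta(y_l)$, and multiplication by $K$ gives
\eqref{fl}.

Since $A$ is free of rank $m$, there is a polynomial $F_0$ over $R$ in $D$
variables, of degree at most $j$ and non-zero modulo $s$, with
$F_0(y_1,\dots,y_D)=0$. Choose a monomial of top degree in $F_0\bmod s$ and
differentiate by its variables one at a time. This gives $F_0,F_1,\dots,F_p$ with
$p\le j$, where $F_p\bmod s$ is a non-zero constant. Put
$h_k=F_k(y_1,\dots,y_D)$ and $\fa_k=(s^L,h_0,\dots,h_k)S$. Then $\fa_0\subset H$
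and $\fa_p=S$.

Let $F_{k+1}$ be the derivative of $F_k$ by the $i$-th variable. As
$\theta(h_k)\in\fa_k$, the chain rule shows that \eqref{fl} applies to $h=h_{k+1}$
and $\fa=\fa_k$. So multiplication by $h_{k+1}$ induces a surjection
$S/W\to(\fa_{k+1}+H)/(\fa_k+H)$. Summing over $k$ gives $\ell(S/H)\le j\beta$. Now
use Lemma \ref{phi}.5.
\end{proof}

\section{Products of lattices}

We now lower the argument of $\Phi$ by passing to powers of $K$. The key fact is
that a subspace with a small square cannot produce many differential forms. It is
a relative of Freiman's lemma on the dimension of a set with small doubling. The
proof chooses a metric by minimization, as in \cite{KN}, and then estimates a
trace, as in \cite{BDWY,DGOS}.

\begin{lemma}\label{trace}
Let $E$ be a finite dimensional commutative $\C$-algebra with a derivation
$\theta$, and let $\kappa>0$. Let $V\subset E$ be a subspace such that
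$\ell(V^2/U^2)\le\kappa\,\ell(V/U)$ for all subspaces $U\subset V$. Then $V^3$ and
$V^2\theta(V)$ have dimension at most $6\kappa\,\ell(V^2)$.
\end{lemma}

\begin{proof}
Put $p=\ell(V)$ and $\nu=\ell(V^2)$; we may assume $\nu>0$. Regard $Z=(V^2)^*$ as a
space of symmetric tensors in $V^*\otimes V^*$, and fix a basis of $Z$. A Hermitian
metric $h$ on $V$ induces one on $V^*\otimes V^*$. Let $G(h)$ be the Gram
determinant of our basis. If $y_1,\dots,y_p$ is $h$-orthonormal, the Cauchy--Binet
formula gives
\[
G(h)=\sum_\Gamma\big|\det(y_iy_j)_{(i,j)\in\Gamma}\big|^2 ,
\]
where $\Gamma$ runs through the sets of $\nu$ ordered pairs and the products are
written as coordinate vectors in $V^2$.

Fix a metric $h_0$, and let $\det h$ be the determinant relative to $h_0$. We first
show that $G(h)(\det h)^{2\kappa}$ has a positive lower bound on $\{h\ge h_0\}$.
Such an $h$ has an orthonormal basis $(\epsilon_ix_i)$, where $(x_i)$ is
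$h_0$-orthonormal and $1=\epsilon_0\ge\epsilon_1\ge\dots\ge\epsilon_p>0$. Let $V_l$
be the span of $x_1,\dots,x_l$ and $\nu_l=\ell(V_l^2)$. Choose $\Gamma$ such that,
for every $l$, the $x_ix_j$ with $(i,j)\in\Gamma$ and $i,j\le l$ form a basis of
$V_l^2$. By hypothesis $\nu-\nu_{l-1}\le\kappa(p-l+1)$, so
\[
\prod_{(i,j)\in\Gamma}\epsilon_i\epsilon_j
\ge\prod_{l=1}^p\epsilon_l^{2(\nu_l-\nu_{l-1})}
=\prod_{l=1}^p\Big(\frac{\epsilon_l}{\epsilon_{l-1}}\Big)^{2(\nu-\nu_{l-1})}
\ge\prod_{l=1}^p\epsilon_l^{2\kappa}=(\det h)^{-\kappa}.
\]
For this $\Gamma$ the inequality holds for all such sequences $(\epsilon_l)$, and
$\det(x_ix_j)_\Gamma$ stays away from $0$ on a neighbourhood of the basis $(x_i)$.
The set of $h_0$-orthonormal bases is compact, so the lower bound follows.

Let $\kappa'>\kappa$. Then $G(h)(\det h)^{2\kappa'}$ is proper on $\{h\ge h_0\}$;
let $h$ be a point where it is minimal. Let $P$ be the orthogonal projection of
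$V^*\otimes V^*$ onto $Z$. By symmetry its two partial traces are the same positive
semidefinite operator $\Lambda$ on $V^*$, and $\tr\Lambda=\nu$. Take any
$h$-orthonormal basis, and let $\pi$ be the orthogonal projection of $V^*$ onto the
line of the first dual vector. Multiplying the first basis vector by $\exp(-t)$,
$t\ge0$, defines a metric $h_t\ge h$. At $t=0$ the derivative of $\log\det h_t$ is
$2$, and that of $\log G(h_t)$ is
\[
-2\tr\big(P(\pi\otimes1+1\otimes\pi)\big)=-4\tr(\Lambda\pi).
\]
Minimality gives $\tr(\Lambda\pi)\le\kappa'$. So all eigenvalues of $\Lambda$ are at
most $\kappa'$, and $\tr\Lambda^2\le\kappa'\nu$.

For $i=1,2,3$ let $Z_i\subset(V^*)^{\otimes3}$ be the copy of $V^*\otimes Z$ with
$V^*$ in the $i$-th place, and let $P_i$ be the orthogonal projection onto it. For
$i\neq j$ we have $\tr(P_iP_j)=\tr\Lambda^2$. Let
$\Sigma:Z_1\oplus Z_2\oplus Z_3\to(V^*)^{\otimes3}$ be the sum. The Hermitian
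operator $\Sigma^*\Sigma-1$ has diagonal blocks $0$ and off-diagonal blocks
$P_i|_{Z_j}$, and it acts by $-1$ on $\ker\Sigma$. Hence
\[
\ell(\ker\Sigma)\le\tr\big((\Sigma^*\Sigma-1)^2\big)=6\tr\Lambda^2\le6\kappa'\nu .
\]
Letting $\kappa'$ tend to $\kappa$ we get $\ell(\ker\Sigma)\le6\kappa\nu$.

For $\lambda\in E^*$ define trilinear forms in $x,y,z\in V$ by
\[
B_0=\lambda(xyz),\qquad B_1=\lambda(\theta(x)yz),\qquad B_2=\lambda(x\theta(y)z).
\]
Then $B_0\in Z_1\cap Z_2$, $B_1\in Z_1$, $B_2\in Z_2$, and
$B_1+B_2=\lambda(\theta(xy)z)\in Z_3$. The maps $\lambda\mapsto(B_0,-B_0,0)$ and
$\lambda\mapsto(B_1,B_2,-B_1-B_2)$ take values in $\ker\Sigma$. Their ranks are
$\ell(V^3)$ and $\ell(V^2\theta(V))$.
\end{proof}

\begin{lemma}\label{step}
Put $C_0=144^2$ and let $q\ge1$.
\begin{enumerate}
\item[1.] If $M$ is a $q$-spread lattice, then $\Phi_{M^2K^2}(72\sqrt q)\le\beta$.
\item[2.] If $p\geq1$ is a power of $2$, then
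$\Phi_{K^{3p}}(C_0q^{1/p})\le2p\,(\Phi_K(q)+\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix $u$ and work in $E=S/s^uS$. Let $M_1\subset U$ be the images of
$M\subset MK$, and put $\nu=\ell(U^2)=\ell_u(M^2K^2)$ and $\kappa=\sqrt q$. Choose a
subspace $V\subset U$ maximizing $\kappa\,\ell(V)-\ell(V^2)$. It satisfies the
hypothesis of Lemma \ref{trace}, and comparison with $U$ gives
$\ell(U/V)\le\nu/\kappa$.

Consider the maps $V\cap M_1\to U/V$ given by multiplication with elements of $K$.
Let $z_0\in K$ give the maximal rank, and let $V_0$ be the kernel of this map. Then
$\ell(M_1/V_0)\le2\nu/\kappa$, and Flanders' lemma shows that $KV_0$ lies in
$H=V+z_0V$. Apply Lemma \ref{phi}.1 to the preimage of $V_0$ in $M$. We get
$f\in M$ with $\deg f\le2\kappa\nu$ such that the image of $fK$ lies in $H$.

For $z\in K$ and $y\in A$ we have
\[
f^3z=(fz)ff,\qquad f^3z\,\theta(y)=(fz)f\,\theta(fy)-(fz)(fy)\,\theta(f).
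\]
So the image of $f^3W$ lies in $H^3+H^2\theta(H)$, which is contained in
\[
\sum_{i=0}^3z_0^iV^3+\sum_{i=0}^3z_0^iV^2\theta(V)+\sum_{i=0}^2z_0^i\theta(z_0)V^3 .
\]
Each of these eleven terms has dimension at most $6\kappa\nu$. On the other hand
$\ell_u(f^3W)\ge|u|-\beta-3\deg f$. Hence $|u|\le\beta+72\kappa\nu$.

2. Put $q_i=C_0q^{1/2^i}$ and $p_i=3\cdot2^i-2$. We construct $v^{(i)}$ such that
$M^{(i)}=s^{-v^{(i)}}K^{p_i}\cap S$ is $q_i$-spread and
\[
|v^{(i)}|+2\beta\le2^{i+1}(\Phi_K(q)+\beta).
\]
For $i=0$ use Lemma \ref{phi}.2. Given $v^{(i)}$, note that
$144\sqrt{q_i}=q_{i+1}$. Part 1 and Lemma \ref{phi}.2 give $v$ with $|v|\le2\beta$
such that $s^{-v}(M^{(i)})^2K^2\cap S$ is $q_{i+1}$-spread. Since $p_{i+1}=2p_i+2$,
we can take $v^{(i+1)}=2v^{(i)}+v$. For $p=2^i$ we have
$s^{v^{(i)}}M^{(i)}\subset K^{3p}$, and Lemma \ref{phi}.3 completes the proof.
\end{proof}

To return from the powers of $K$ to $A$ we adapt Petridis' argument \cite{Pe,Le} to
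lattices.

\begin{lemma}\label{plu}
For every integer $p\geq1$ and all $Q,q'\ge1$,
\[
\Phi_A(Q)\le\Phi_{K^p}(Q)+\Phi_A(q')+p\,(q'+2Q)\,\alpha .
\]
\end{lemma}

\begin{proof}
Choose a lattice $V\subset A$ minimizing $\ell(A/V)+p\,\ell(KV/V)$. Comparison with
$A$ gives $\ell(A/V)\le p\alpha$ and $\ell(KV/V)\le\alpha$. Comparison with a
lattice $V'\subset V$ gives $\ell(KV/KV')\le(1+1/p)\,\ell(V/V')$.

For a lattice $M$ and $z\in S$ take $V'=\{f\in V:zf\in M\}$. Then
$(M+zV)/M\cong V/V'$, and $K(M+zV)/KM$ is a quotient of $KV/KV'$. So
\[
\ell\big(K(M+zV)/KM\big)\le(1+1/p)\,\ell\big((M+zV)/M\big).
\]
The lattice $K^iV$ is obtained from $V$ by adding finitely many terms $zV$. Summing,
we get $\ell(K^{i+1}V/KV)\le(1+1/p)\,\ell(K^iV/V)$. By induction,
\[
\ell(K^pV/V)\le p\alpha\big((1+1/p)^p-1\big)\le2p\alpha .
\]
By Lemma \ref{phi}.1 there is $f\in V$ with $\deg f\le\Phi_A(q')+q'p\alpha$. The
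lattice $A+K^pV$ contains $fK^p$, and $A$ has codimension at most $2p\alpha$ in it.
Now apply Lemma \ref{phi}.3 and \ref{phi}.4.
\end{proof}

\begin{proposition}\label{pairs}
There is an absolute constant $C_1$ such that the following holds.
\begin{enumerate}
\item[1.] Every pair of rank $m$ satisfies $\ell(S/A)\le C_1\log(2m)\,(\alpha+\beta)$.
\item[2.] If $K=A$ is generated by $n-1\ge1$ elements over $R$, then
$\ell(S/A)\le C_1\log(n)\,\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
All implied constants below are absolute.

1. Let $p$ be a power of $2$, let $q,q'\geq1$, and put $Q=C_0q^{1/p}$. Lemmas
\ref{step}.2 and \ref{plu} give
\begin{equation}\label{master}
\Phi_A(Q)\le2p\,(\Phi_K(q)+\beta)+\Phi_A(q')+3p\,(q'+2Q)\,\alpha .
\end{equation}
Put $\Delta=\alpha+\beta$, and let $L\geq1$ be the least power of $2$ with
$2^{L^2}>m$. Then $L^2=O(\log2m)$. We apply \eqref{master} twice.

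Lemma \ref{count} with $D=j=L^2$ gives $\Phi_K(2L^2)\le L^2\beta$. Hence
$\Phi_A(2L^2)\le2L^2\Delta$ by Lemma \ref{phi}.4. Taking $p=2$ and $q=q'=2L^2$ in
\eqref{master} we get
\[
\Phi_A(\sqrt2\,C_0L)=O(L^2\Delta).
\]
Next let $j=L$ and $D=L2^L$. Then $\binom{D+j}{j}\ge(D/j)^j>m$ and $D+1\le4^L$, so
Lemma \ref{count} gives $\Phi_K(4^L)\le L\beta$. Taking $p=L$, $q=4^L$ and
$q'=\sqrt2\,C_0L$ in \eqref{master} we get $\Phi_A(4C_0)=O(L^2\Delta)$. Lemma
\ref{finish} gives the claim.

2. By \eqref{ngen} and Lemma \ref{phi}.5 we have $\Phi_A(n)\le\beta$. Let $p$ be the
least power of $2$ with $2^p\ge n$. As $K^{3p}=A$, Lemma \ref{step}.2 gives
$\Phi_A(2C_0)\le4p\beta$. Apply Lemma \ref{finish} again.
\end{proof}

\section{Estimating $T^1$}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every singular reduced curve germ
$X\subset Y=(\C^n,0)$ satisfies the following, where $g=\delta-r+1$.
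\begin{enumerate}
\item[1.] $\displaystyle\dim_\C T^1_{\bX\to Y}\ge(n-2)\delta+\frac{g}{6n-2}$.
\smallskip
\item[2.] $\displaystyle\dim_\C T^1_{\bX\to Y}\ge(n-2)\delta+\frac{g}{C\log mt}$.
\smallskip
\item[3.] If $X$ is Gorenstein, then
$\displaystyle\dim_\C T^1_{\bX\to Y}\ge(n-2)\delta+\frac{g}{C\log n}$.
\end{enumerate}
In the opposite direction:
\begin{enumerate}
\item[4.] For every integer $D\ge7$ there is an irreducible curve singularity of
multiplicity $(D+1)D^{2D}$ such that, for every embedding in a space $(\C^n,0)$,
\[
\dim_\C T^1_{\bX\to Y}\le(n-2)\delta+\frac{12\,g}{D}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{GL1} and Lemma \ref{ab}, the excess of $\dim_\C T^1_{\bX\to Y}$ over
$(n-2)\delta$ is $a+b=2\delta-m_1$. In parts 1--3 let $(A,K)$, $N$ and $\eta$ be as
in Lemma \ref{base}.

\smallskip
1. Take $J$ and $W'$ from Lemma \ref{kneser}. The $R$-module $K/K^J$ is generated
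by $|J|$ elements, so by \eqref{ngen} the module $W/W'$ is generated by $n|J|$
elements. Hence $\rho_W(l)\le\rho_A(k)+n|J|$, that is,
\[
n\,\sigma_K(k+l)\le(n-1)\,\sigma_A(k)+\sigma_W(l).
\]
By monotonicity this holds for real $k,l\ge0$. Put $\gamma=1/(2n-1)$,
$k=N+(1-\gamma)z$, $l=N+\gamma z$, and integrate over $z\ge0$. For the left side,
Lemma \ref{base} gives
\[
\int_{2N}^\infty\sigma_K\ge\int_N^\infty\sigma_A-N\sigma_A(N)-\alpha
\ge N(g-\eta-2a-b).
\]
After division by $N$ we obtain
\[
n(g-\eta-2a-b)\le(n-\tfrac12)(g-\eta)+(2n-1)(b-\eta).
\]
Thus $g\le4na+(6n-2)b-(4n-3)\eta\le(6n-2)(a+b)$.

\smallskip
2.\ and 3. The number $\beta/N$ need not be bounded by a multiple of $a+b$ when
there are many branches. So we first discard most of the coordinates of $S$.

Put $k=\sigma_A(N)\le a+b$ and $B=s^{-N}A\cap S$. Then $A=R+s^NB$, $1\in B$ and
$s^NB^2\subset B$. The module $S/B$ has length $N(g-\eta)$ and is generated by $k$
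elements. Choose $I$ with $|I|=m-k$ and $B_I=R^I$, and let $Z$ be its complement.
As $B/B^Z$ is generated by $k$ elements, the image of $B^Z$ in $\C^I$ has
codimension at most $k$. So for all $i\in I$, with at most $k$ exceptions, there is
$f\in B^Z$ such that $f_i$ is a unit. Let $h\in B$ lift the $i$-th unit vector of
$R^I$. Then $s^Nfh\in B$ is a unit times $s^N$ times the $i$-th unit vector of $S$.

Let $G$ consist of $Z$ and the exceptional indices, so that $|G|\le2k$. We have shown
that the kernel of $S/B\to R^G/B_G$ is killed by $s^N$. It is generated by $k$
elements, being a submodule of $S/B$. Hence
\[
\ell(R^G/B_G)\ge N(g-\eta-k)\ge N\big(g-2(a+b)\big),
\]
where $\eta\le b$ by Lemma \ref{base}.2. If $G$ is empty, then $g\le2(a+b)$ and we
are done.

Otherwise $(A_G,K_G)$ is a pair of rank at most $mt$, with associated lattice $W_G$.
Since $\ell(A_G/s^NB_G)\le N$, we have $\ell(R^G/A_G)\ge\ell(R^G/B_G)$. By Lemma
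\ref{base},
\[
\ell(K_G/A_G)+\ell(R^G/W_G)\le Na+N|G|+Nb\le3N(a+b).
\]
Proposition \ref{pairs}.1 now gives $g\le(2+3C_1\log(2\,mt))(a+b)$. As $mt\ge2$, this
proves 2. If $X$ is Gorenstein, then $K_G=A_G$ is generated by $n-1$ elements, and
Proposition \ref{pairs}.2 gives 3.\ in the same way.

\smallskip
4. Put $L=D^2$, $P=L^D$ and $m=(D+1)P$. In $\bO=\C[[t]]$ let
\[
x=t^m,\qquad z_i=t^{L^{i-1}}+t^{iP},\qquad x_i=xz_i\qquad(1\le i\le D),
\]
and let $\cO_0=\C[[x,x_1,\dots,x_D]]\subset\bO$. Let $M$ be the $\cO_0$-module
generated by the monomials $z_1^{k_1}\cdots z_D^{k_D}$ with $0\le k_i<L$. These have
the orders $0,1,\dots,P-1$.

Modulo $x^k\bO$, the module $M$ lies in the $\C[[x]]$-span of the monomials with
$k_i<L+k$. So its image in $\bO/x^k\bO$ needs at most
\begin{equation}\label{gens}
(L+k)^D\le P\exp(k/D)
\end{equation}
generators over $\C[[x]]$. For $k=2D$ this is less than $8P\le m$. Hence
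$M+x^{2D}\bO$ does not contain $x^{2D-1}\bO$. Choose a linear form $\lambda$ on
$\bO$ which vanishes on $M+x^{2D}\bO$ but not on $x^{2D-1}\bO$, and put
\[
H=\{f\in x^D\bO:\lambda(fM)=0\},\qquad \cO=\cO_0+H .
\]
The space $H$ is an $\cO_0$-module, and $H^2\subset x^{2D}\bO\subset H$. So $\cO$ is a
subalgebra containing $x^{2D}\bO$. It is therefore the complete local ring of a
branch $X$ with a polynomial parametrization, and $mt=m$. The codimension of $H$ in
$x^D\bO$ is at most the dimension of the image of $M$ in $\bO/x^D\bO$. By
\eqref{gens} this is at most $3DP\le3m$. Hence
\[
g=\delta\le(D+3)m .
\]

Let $\theta=t\,d/dt$. We have $x\theta(x)=m\,t^{2m}$ and
\[
x\,\theta(x_i)-\frac{m+L^{i-1}}{m}\,x_i\,\theta(x)=(iP-L^{i-1})\,t^{2m+iP}.
\]
So the $\C[[x]]$-module $M\theta(\cO_0)$ has elements of all orders
$2m,\dots,3m-1$. By Nakayama's lemma it contains $x^2\bO$.

Now let $h\theta\in T^0_X$, with $h\in t^{-1}\bO$. Then $h\theta(\cO_0)\subset\cO$,
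and $\lambda(\cO M)=0$ by construction. It follows that $\lambda(hx^2\bO)=0$, so the
order of $h$ exceeds $(2D-3)m$. Hence $m_1\ge(2D-3)m$ and $2\delta-m_1\le9m$.
Finally $g\ge m_1/2\ge(D-\frac32)m$ by Lemma \ref{ab}, so $9m\le12g/D$.
\end{proof}

\section{Applications to $\cA_e$-codimension and smoothings}

Let $\varphi$ be a primitive parametrization of a reduced curve singularity
$X\subset(\C^n,0)$. By \cite[Section 5]{GL}, for $n\geq2$ these are exactly the
finitely $\cA$-determined multigerms of maps from $\C$ to $\C^n$, and the
$\cA_e$-codimension $d_e(\varphi,\cA)$ equals $\dim_\C T^1_{\bX\to Y}$. Consider the
inequality
\begin{equation}\label{eps}
d_e(\varphi,\cA)\ge(n-2)\delta+\varepsilon g .
\end{equation}
Let $\varepsilon_n$ be the largest $\varepsilon$ for which it holds for all curves in
$\C^n$. Let $\varepsilon'_m$ be the largest $\varepsilon$ for which it holds for all
curves of multiplicity at most $m$, in any ambient dimension.

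\begin{theorem}\label{appl}
There is an absolute constant $C'$ such that, for all $n,m\ge3$,
\[
\frac1{6n-2}\le\varepsilon_n\le C'\,\frac{\log\log n}{\log n},\qquad
\frac1{C'\log m}\le\varepsilon'_m\le C'\,\frac{\log\log m}{\log m}.
\]
In particular $\varepsilon'_m=(\log m)^{-1+o(1)}$. The same holds if only
irreducible curves are admitted.
\end{theorem}

\begin{proof}
The lower bounds are Theorem \ref{main}.1 and \ref{main}.2. For large $m$ take the
largest $D$ with $(D+1)D^{2D}\le m$. Then $D\sim\log m/(2\log\log m)$, and Theorem
\ref{main}.4 gives $\varepsilon'_m\le12/D$. The finitely many other $m$ are covered
by $\varepsilon'_m\le1$, which the cusp shows. Finally, \eqref{eps} says
$e-\delta\ge\varepsilon g$, independently of the embedding. A reduced curve of
multiplicity at most $n$ embeds in $\C^n$, so $\varepsilon_n\le\varepsilon'_n$.
\end{proof}

\begin{corollary}
Let $X\subset(\C^n,0)$ be singular and smoothable.
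\begin{enumerate}
\item[(1)] Every smoothing component has dimension at least
$\delta+g/\min\{6n-2,\,C\log mt\}$, and at least $\delta+g/(C\log n)$ if $X$ is
Gorenstein.
\item[(2)] We have $\mu/\tau\le2-2/(6n-1)$.
\item[(3)] Every singular reduced curve germ in $\C^3$ satisfies
$d_e(\varphi,\cA)=\tau\ge\frac{17}{32}\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Smoothing components have dimension $e$ by Deligne's formula \cite{De,Gr}. So (1)
follows from \eqref{GL1} and Theorem \ref{main}. Since $g\le\delta$, we get
\[
\tau\ge e\ge\delta+\frac g{6n-2}\ge\Big(1+\frac1{6n-2}\Big)\frac\mu2 ,
\]
which is (2). Curves in $\C^3$ are smoothable and satisfy $d_e(\varphi,\cA)=\tau$
\cite{GL}, so (3) is a special case.
\end{proof}

\begin{remark}\label{final}
\begin{enumerate}
\item[(1)] The genus $g$ cannot be replaced by $\delta$ in Theorem \ref{main}: the
node has $\delta=1$ and $d_e(\varphi,\cA)=0$.
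\item[(2)] The middle term of \eqref{GL2} equals $(n-2)\delta+a+mt-r$. It can be
better than our bounds when $a$ or $mt-r$ is comparable with $g$. Theorem \ref{main}
shows that a definite part of $g$ is gained even when both are small.
\item[(3)] We do not claim that $6n-2$ is optimal. For plane branches Almir\'on's
theorem \cite{Al} gives \eqref{eps} with $\varepsilon=1/2$, which is sharp by the
examples in \cite{DG}.
\item[(4)] We expect that $\varepsilon'_m$ has the order $\log\log m/\log m$ of the
examples, but we have not proved this. We also leave open whether the bound
$g/(C\log n)$ holds without the Gorenstein hypothesis, and whether \eqref{eps} holds
with an absolute $\varepsilon>0$ for all Gorenstein curves or for all smoothable
curves.
\end{enumerate}
\end{remark}

\end{document}
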